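\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\IPC}{\mathrm{IPC}_{\to,\neg}}
\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Oc}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\pw}{\mathscr P}
\newcommand{\up}[1]{{#1}\mathord{\uparrow}}
\newcommand{\dw}[1]{{#1}\mathord{\downarrow}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Intervals of rule extensions]{Intervals in the lattice of rule extensions of the implication--negation fragment of intuitionistic logic}
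\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rule extensions of the implication--negation fragment of intuitionistic logic correspond to quasivarieties of Hilbert algebras with zero. Kowalski and S\l omczy\'nska found continuum many such quasivarieties, none of them a variety, at each finite height from three on. We prove a dichotomy for all intervals of the lattice of these quasivarieties: an interval is either strongly atomic or universal, in the sense that every countable poset embeds into its poset of completely join-irreducible elements. If the lower end is a variety or is finitely generated, a simple condition on finite algebras tells which case occurs. Consequently, an interval between two varieties either consists of varieties or is universal, and each variety is generated by exactly one or by continuum many quasivarieties. A nine-element algebra, but no smaller one, generates a quasivariety with a universal lattice of subquasivarieties. Moreover, a finitely generated quasivariety has a finite or an independent basis only if it is a variety. The proofs rest on a description of the generators by hypergraphs, which also identifies the critical algebras.
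\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Hilbert algebras with zero are the $\{\to,1,0\}$-subreducts of Heyting algebras. They form a locally finite variety $\Ho$ (see Diego~\cite{Die66}), which algebraizes the implication--negation fragment $\IPC$ of intuitionistic logic in the sense of~\cite{BP89}. Strengthening $\IPC$ by finitary rules thus amounts to choosing a member of the lattice $\Lambda^q(\Ho)$ of subquasivarieties of $\Ho$, and strengthening it by axioms amounts to choosing a subvariety. Two extensions have the same theorems precisely when their quasivarieties generate the same variety.

This article is about the intervals of $\Lambda^q(\Ho)$. The arguments are algebraic and combinatorial, and their logical content is explained in Sections~\ref{subsec:logic1} and~\ref{subsec:logic2}.

Without negation, rules give nothing that axioms do not, by an argument of Prucnal~\cite{Pru72}. With negation they do, as Wro\'nski~\cite{Wro86} discovered. Cintula and Metcalfe~\cite{CM10} found a uniform infinite basis for the admissible rules of $\IPC$ and its axiomatic extensions, and proved that for $\IPC$ itself there is no finite one. They also characterised the intermediate logics whose implication--negation fragments are structurally complete. Further results on structural completeness in $\Ho$ appear in~\cite{KSfree}.

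The closest earlier work, on which we build, is that of Kowalski and S\l omczy\'nska~\cite{KS}. They represent $\Lambda^q(\Ho)$ as the lattice of downsets of a countable poset $\PP$. Their Theorem~4.5 gives, for each $n\geq2$, an order embedding of $\pw(\mathbb N)$ into the interval $[\Ho_n,\Ho_{n+1}]$ between consecutive varieties of bounded height, with no variety in its image. That theorem concerns one sequence of intervals, and the quasivarieties it produces are already distinguished by their identities (see Section~\ref{subsec:comparison}).

Our first main result, in Section~\ref{sec:intervals}, replaces it by a dichotomy for all intervals. Call an interval \emph{universal} if every countable poset embeds into the poset of its completely join-irreducible elements. Such an interval has the whole of $\Lambda^q(\Ho)$ as a complete homomorphic image. Theorem~\ref{thm:all} says that \emph{every interval of $\Lambda^q(\Ho)$ is either strongly atomic or universal}, and that a universal interval contains continuum many non-varieties satisfying the same identities. Theorem~\ref{thm:tame} gives an exact criterion when the lower end is a variety or is finitely generated. In particular, an interval between two varieties is universal as soon as it contains a single non-variety. This covers the intervals of~\cite{KS}, but also the subquasivariety lattice of a nine-element algebra.

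Our second main result, in Section~\ref{sec:bases}, is that a finitely generated subquasivariety of $\Ho$ which is not a variety has neither a finite nor an independent basis of quasi-identities. The same holds for the admissible rules of every structurally incomplete axiomatic extension of $\IPC$.

Both results come from splitting $\PP$ into fibres, each dual to a homomorphism order of hypergraphs (Section~\ref{sec:hypergraphs}). On the way we characterise the critical algebras of $\Ho$, a problem raised in~\cite[Section~3.2]{KS}. In Section~\ref{sec:fibres} we show that every nontrivial interval of a fibre contains every countable poset. For finite graphs the corresponding statement, with one exceptional interval, is the fractal property established by Fiala, Hubi\v cka, Long and Ne\v set\v ril~\cite{FHLN17}. We borrow two ideas from that area and identify them where they are used.

\section{Preliminaries}\label{sec:prelim}

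Our notation follows~\cite{KS}. We write $Q(\mathcal C)$ and $V(\mathcal C)$ for the quasivariety and the variety generated by $\mathcal C$, and $\neg x$ for $x\to0$. A quasivariety is \emph{finitely generated} if it is generated by finitely many finite algebras. The variety $\Ho$ is $1$-regular, so a congruence is determined by the class of $1$. It is also congruence distributive, so by J\'onsson's Lemma the subdirectly irreducible members of $V(\alg B)$ lie in $HS(\alg B)$ whenever $\alg B$ is finite. The two-element algebra $\alg 2$ embeds into every nontrivial member of $\Ho$.

\subsection{Algebras of antichains}
Let $P$ be a finite poset and $M=\max P$. Let $A$ be a family of antichains of $P$ that is \emph{hereditary} (closed under subsets) and contains $M$ and all singletons. The operations
\[
 C\to D\deq D\setminus\dw C,\qquad 1\deq\emptyset,\qquad 0\deq M
\]
make $A$ into an algebra $\alg A\in\Ho$, said to be \emph{represented over} $P$. Every finite member of $\Ho$ is isomorphic to such an algebra, and $P$ is isomorphic to its poset of completely meet-irreducible congruences; see~\cite[Theorems~5.6--5.8]{KSfree} and~\cite[Section~2.2]{KS}. We take all finite algebras in this form and write $P_{\alg A}$, $M_{\alg A}$ for $P$, $M$. Thus $\alg A$ is subdirectly irreducible if and only if $P$ has a least element, and Boolean if and only if $P=M$. The finite members of the variety $\Ho_n$ are those whose posets have no chain of more than $n$ points. Direct calculation gives
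\begin{equation}\label{eq:calc}
 \neg\neg C=C\cap M,\qquad \neg\neg C\to C=C\setminus M,\qquad
 C\to\{p\}=1\iff p\in\dw C.
\end{equation}

For an upset $U$ of $P$, the family $\{C\in A:C\subseteq U\}$ is the universe of an algebra $\alg A_U$ represented over $U$, and $r_U(C)\deq C\cap U$ is a homomorphism of $\alg A$ onto $\alg A_U$. If $M\subseteq U$, then $\alg A_U$ is a subalgebra of $\alg A$ \cite[Lemma~2.5]{KS}.

\begin{lemma}\label{lem:hom}
Let $f\colon\alg A\to\alg B$ be a homomorphism of finite algebras, and put $\supp f\deq\{p\in P_{\alg A}:f(\{p\})\neq1\}$.
\begin{enumerate}
\item $\supp f$ is an upset and $\ker f=\ker r_{\supp f}$.
\item There is a map $\gamma_f\colon M_{\alg B}\to M_{\alg A}$ such that, for all $C\in A$,
\[
 f(C)\cap M_{\alg B}=\gamma_f^{-1}[C]\quad\text{and}\quad
 f(C)\setminus M_{\alg B}=f(C\setminus M_{\alg A}).
\]
\item If $f$ is an isomorphism, there is an order isomorphism $\sigma\colon P_{\alg B}\to P_{\alg A}$ with $f(C)=\sigma^{-1}[C]$ for all $C\in A$.
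\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p\in\supp f$ and $p\in\dw C$, then $f(C)\to f(\{p\})=1$, so $f(C)\neq1$. Hence $\supp f$ is an upset, and $f(C)\neq1$ whenever $C$ meets it. If $C=\{c_1,\dots,c_k\}$ misses $\supp f$, applying $f$ to $\{c_1\}\to(\cdots\to(\{c_k\}\to C))=1$ gives $f(C)=1$. Now use $1$-regularity.

(2) By~\eqref{eq:calc}, $f$ restricts to a homomorphism of Boolean algebras from $\pw(M_{\alg A})$ to $\pw(M_{\alg B})$, which takes preimages under some map $\gamma_f$. Both formulas then follow from~\eqref{eq:calc}.

(3) The singletons are exactly the elements $D\neq1$ with $C\to D\in\{1,D\}$ for all $C$, because $\{p\}\to D=D\setminus\{p\}$ for $p\in D$. So $f$ induces a bijection between the posets. By the last part of~\eqref{eq:calc} it is an order isomorphism carrying $\dw C$ onto $\dw{f(C)}$, and hence $C$ onto $f(C)$.
\end{proof}

\subsection{Quasivarieties}
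We call a finite algebra $\alg A$ \emph{nsi} if $P_{\alg A}\setminus M_{\alg A}$ has a least element, denoted by $d_{\alg A}$. These are the non-Boolean nearly subdirectly irreducible algebras of~\cite{KS}. Let $\PP$ consist of $Q(\alg 2)$ and all $Q(\alg A)$ with $\alg A$ nsi, ordered by inclusion. For a poset $X$, let $\Oc(X)$ be its lattice of downsets. We use the following results of~\cite[Theorem~3.8, Lemmas~2.8, 3.2 and~3.4]{KS}.

\begin{theorem}[Kowalski and S\l omczy\'nska]\label{thm:KS}\leavevmode
\begin{enumerate}
\item The map $\Phi(\Qc)\deq\{x\in\PP:x\subseteq\Qc\}$ is an isomorphism of $\Lambda^q(\Ho)$ onto $\Oc(\PP)$.
\item An nsi algebra $\alg A$ belongs to $Q(\mathcal C)$, where $\mathcal C\subseteq\Ho$, if and only if there is a homomorphism $f$ from $\alg A$ to a member of $\mathcal C$ with $f(\{d_{\alg A}\})\neq1$.
\item Every finite non-Boolean member of $\Ho$ embeds into a product of its nsi subalgebras.
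\end{enumerate}
\end{theorem}

By (1), the lattice $\Lambda^q(\Ho)$ is distributive, and a member of $\PP$ contained in a join is contained in one of the joinands.

\subsection{Universal intervals}
For $\K\subseteq\Lc$ in $\Lambda^q(\Ho)$, Theorem~\ref{thm:KS}(1) gives
\begin{equation}\label{eq:interval}
 [\K,\Lc]\cong\Oc(X),\qquad\text{where } X=\Phi(\Lc)\setminus\Phi(\K).
\end{equation}
The completely join-irreducible elements of this interval are the joins $\K\vee x$ with $x\in X$, and they form a copy of $X$. So $[\K,\Lc]$ is universal if and only if every countable poset embeds into $X$. Recall that a lattice is \emph{strongly atomic} if each of its nontrivial intervals has an atom. The next observation shows that universal intervals have as many complete homomorphic images as Theorem~\ref{thm:KS} permits.

\begin{lemma}\label{lem:images}
Every complete homomorphic image of an interval of $\Lambda^q(\Ho)$ is completely distributive and has a countable join-dense subset. Every such complete lattice is a complete homomorphic image of each universal interval.
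\end{lemma}

\begin{proof}
The lattice $\Oc(X)$ of~\eqref{eq:interval} has both properties, and complete surjections preserve them. Conversely, let $Y$ be a countable join-dense subset of a completely distributive lattice $R$. If the interval is universal, we may regard $Y$ as a subposet of $X$, and $D\mapsto D\cap Y$ is a complete surjection from $\Oc(X)$ to $\Oc(Y)$. The surjection $D\mapsto\bigvee D$ from $\Oc(Y)$ to $R$ preserves joins. It also preserves meets: $\bigwedge_i\bigvee D_i$ is the join of the elements $\bigwedge_iy_i$ with $y_i\in D_i$, and each of these is a join of elements of $\bigcap_iD_i$.
\end{proof}

\section{Generators and hypergraphs}\label{sec:hypergraphs}

\subsection{Bases and loops}

\begin{defn}
The \emph{base} of an nsi algebra $\alg A$ is $\alg A_{\up d}$, where $d=d_{\alg A}$. A \emph{loop} of a finite algebra $\alg A$ is a point $u\in M_{\alg A}$ such that $\{p,u\}\notin A$ for every $p\in P_{\alg A}\setminus M_{\alg A}$.
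\end{defn}

Equivalently, $u$ is a loop if every member of $A$ containing $u$ is a subset of $M_{\alg A}$. The base $\alg T$ of $\alg A$ is a non-Boolean subdirectly irreducible quotient of $\alg A$. Theorem~\ref{thm:KS}(2), applied to $r_{\up d}$, gives $\alg A\in Q(\alg T)$. Hence $V(\alg A)=V(\alg T)$.

\begin{lemma}\label{lem:base}
Let $\alg A$, $\alg B$ be nsi, and let $r\colon\alg A\to\alg T$ and $r'\colon\alg B\to\alg T'$ be the restrictions onto their bases. Let $f\colon\alg A\to\alg B$ be a homomorphism with $f(\{d_{\alg A}\})\neq1$.
\begin{enumerate}
\item $|T|\leq|T'|$. If equality holds, then $r'f=\beta r$ for an isomorphism $\beta\colon\alg T\to\alg T'$.
\item If $\alg B$ has a loop, then so has $\alg A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=d_{\alg A}$. (1) By Lemma~\ref{lem:hom}(2), the nonempty set $f(\{d\})$ misses $M_{\alg B}$, so it lies in $\up{d_{\alg B}}$. Thus $d\in\supp(r'f)$, and Lemma~\ref{lem:hom}(1) gives $\ker(r'f)\subseteq\ker r$. Hence $|T|\leq|A/\ker(r'f)|\leq|T'|$. In the case of equality, the two kernels coincide and $r'f$ is onto.

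(2) Let $u$ be a loop of $\alg B$. Suppose that $C=\{p,\gamma_f(u)\}\in A$ with $p$ nonmaximal. Then $u\in f(C)$, so $f(C)\subseteq M_{\alg B}$ and $f(\{p\})=f(C)\setminus M_{\alg B}=1$. This is impossible, since $p\geq d$ and $\supp f$ is an upset. So $\gamma_f(u)$ is a loop.
\end{proof}

For a finite non-Boolean subdirectly irreducible $\alg T$, define the \emph{fibre}
\[
 \PP_{\alg T}\deq\{Q(\alg A):\alg A\text{ is nsi with base isomorphic to }\alg T\}.
\]
By Lemma~\ref{lem:base}(1), the fibres partition $\PP\setminus\{Q(\alg 2)\}$. Moreover, if $x\subseteq y$ lie in different fibres, then the base of $x$ is strictly smaller than the base of $y$.

Our examples will be the algebras $\alg T^{(n)}$, $n\geq2$, of~\cite[Section~4.2]{KS}. The poset of $\alg T^{(n)}$ is generated by $s_{n-2}<\dots<s_0<b<a$ and $s_0<e<c$. Its elements are $\emptyset$, the singletons, $\{a,c\}$, $\{a,e\}$ and $\{c,b\}$. So $\alg T^{(n)}$ is subdirectly irreducible, has no loop, and lies in $\Ho_{n+1}\setminus\Ho_n$. Note that $|T^{(2)}|=9$.

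\begin{lemma}\label{lem:nine}
A finite subdirectly irreducible algebra $\alg T$ without loops has at least two maximal points and at least nine elements.
\end{lemma}

\begin{proof}
Let $d$ be the least point and $u$ a maximal point. Choose a nonmaximal $p$ with $\{p,u\}\in T$, a maximal $v>p$, and a nonmaximal $q$ with $\{q,v\}\in T$. Then $u\neq v$, and $d,p,q$ are distinct. The four subsets of $\{u,v\}$, together with $\{d\}$, $\{p\}$, $\{q\}$, $\{p,u\}$ and $\{q,v\}$, are nine elements of $T$.
\end{proof}

\subsection{The algebras $\alg T[H]$}
Until the end of Section~\ref{sec:fibres}, $\alg T$ is a finite non-Boolean subdirectly irreducible algebra represented over $P$. We write $d$ for the least point of $P$, and put $M=\max P$ and $N=P\setminus M$.

\begin{defn}
A \emph{hypergraph} $H$ (over $\alg T$) consists of a finite set $Z_H$ of \emph{vertices}, disjoint from $P$, and a set of \emph{edges}. Each edge is a subset of $P\cup Z_H$ meeting both $N$ and $Z_H$. Let $P_H$ be the poset $P\cup Z_H$ in which the vertices are isolated points, and put
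\[
 T[H]\deq\{C\subseteq P_H: C\cap P\in T\text{ and }C\text{ includes no edge}\}.
\]
\end{defn}

This is a hereditary family of antichains containing all singletons and $\max P_H=M\cup Z_H$. It is therefore the universe of an nsi algebra $\alg T[H]$, whose base is $\alg T$.

\begin{lemma}\label{lem:all}
Every nsi algebra $\alg A$ with base isomorphic to $\alg T$ is isomorphic to some $\alg T[H]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hom}(3) we may assume that the base is $\alg T$. The points of $Z\deq P_{\alg A}\setminus P$ are maximal. They are isolated, since every nonmaximal point lies in the upset $P$. Let $H$ have vertex set $Z$, and as edges all sets $E\notin A$ with $E\cap P\in T$. Such a set meets $Z$ because $T\subseteq A$, and meets $N$ because $\pw(M\cup Z)\subseteq A$. As $A$ is hereditary, $T[H]=A$.
\end{proof}

\begin{defn}
A \emph{morphism} from $G$ to $H$ is a map $g\colon P_G\to P_H$ such that
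\begin{enumerate}[label=(M\arabic*)]
\item $g$ restricts to an order automorphism of $P$ that permutes the members of $T$;
\item $g[Z_G]\subseteq M\cup Z_H$;
\item $g[E]\notin T[H]$ for every edge $E$ of $G$.
\end{enumerate}
We write $G\preceq H$ if there is such a morphism, and $G\sqsubseteq H$ if there is one fixing $P$ pointwise.
\end{defn}

Since $T[H]$ is hereditary, in the presence of (M1) condition (M3) is equivalent to
\begin{equation}\label{eq:preimage}
 g^{-1}[C]\in T[G]\qquad\text{for all }C\in T[H].
\end{equation}
In particular morphisms compose, so $\preceq$ and $\sqsubseteq$ are quasiorders.

\begin{theorem}\label{thm:duality}
The homomorphisms $f\colon\alg T[H]\to\alg T[G]$ with $f(\{d\})\neq1$ are exactly the maps $C\mapsto g^{-1}[C]$, where $g$ is a morphism from $G$ to $H$. Consequently,
\[
 Q(\alg T[H])\subseteq Q(\alg T[G])\iff G\preceq H.
\]
\end{theorem}

\begin{proof}
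Let $g$ be a morphism. By~\eqref{eq:preimage}, taking preimages maps $T[H]$ into $T[G]$, and it preserves $1$, $0$ and $\{d\}$. By (M1) and (M2) we have $g[\up p]=\up{g(p)}$ for every $p\in P_G$. Hence $g^{-1}[\dw C]=\dw{(g^{-1}[C])}$, and implication is preserved as well.

Conversely, let $f(\{d\})\neq1$. By Lemmas~\ref{lem:base}(1) and~\ref{lem:hom}(3), there is an automorphism $\sigma$ of $P$, permuting the members of $T$, such that $f(C)\cap P=\sigma^{-1}[C\cap P]$ for all $C$. Let $g$ agree with $\sigma$ on $P$ and with $\gamma_f$ on $Z_G$. Then (M1) and (M2) hold, and $f(C)=g^{-1}[C]$ by Lemma~\ref{lem:hom}(2). So~\eqref{eq:preimage} holds too. The last claim follows by Theorem~\ref{thm:KS}(2).
\end{proof}

Let $L$ be the hypergraph with one vertex $z$ and edges $\{p,z\}$ for $p\in N$, and put $\alg T^\circ\deq\alg T[L]$. For $\alg T=\alg T^{(n)}$ this is the algebra $\alg S^{(n)}$ of~\cite{KS}.

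\begin{cor}\label{cor:bottom}
The least element of $\PP_{\alg T}$ is $Q(\alg T^\circ)$. It equals $Q(\alg T[H])$ if and only if $\alg T[H]$ has a loop, and this happens if and only if $L\preceq H$.
\end{cor}

\begin{proof}
Sending all vertices to $z$ shows that $H\sqsubseteq L$ for every $H$. A map $g\colon P_L\to P_H$ satisfying (M1) permutes $N$, so it is a morphism exactly when $g(z)$ is a loop of $\alg T[H]$.
\end{proof}

\begin{rem}
Let $\alg T=\alg T^{(2)}$. For a finite simple graph $\Gamma$, let $H_\Gamma$ have the vertices of $\Gamma$ and the edges $\{p,x,y\}$, where $p\in N$ and $xy$ is an edge of $\Gamma$. For maximal points $x,y$, the sets $\{p,x,y\}$ with $p\in N$ all lie outside $T[H_\Gamma]$ exactly when $xy$ is an edge of $\Gamma$ or $\{x,y\}=\{a,c\}$. So, if $\Delta$ has an edge, $H_\Gamma\preceq H_\Delta$ holds if and only if there is a graph homomorphism from $\Gamma$ to $\Delta$. The homomorphism order of graphs with at least one edge thus embeds dually into a single fibre.
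\end{rem}

\subsection{Critical algebras}
A finite algebra is \emph{critical} if it does not embed into a product of its proper subalgebras. As for graphs, call $H$ a \emph{core} if every morphism from $H$ to itself is bijective.

\begin{cor}
Up to isomorphism, the nontrivial critical algebras of $\Ho$ are $\alg 2$ and the algebras $\alg T[H]$, where $\alg T$ is finite, non-Boolean and subdirectly irreducible, and $H$ is a core over $\alg T$.
\end{cor}

\begin{proof}
The only nontrivial critical Boolean algebra is $\alg 2$. A non-Boolean critical algebra is nsi by Theorem~\ref{thm:KS}(3), so it has the form $\alg T[H]$. By Theorem~\ref{thm:KS}(2), $\alg T[H]$ is critical if and only if every endomorphism $f$ with $f(\{d\})\neq1$ is onto, or equivalently injective. Write $f(C)=g^{-1}[C]$ as in Theorem~\ref{thm:duality}. If $g$ is bijective, then $f$ is injective. Otherwise $g$ misses some point $p$, and $f(\{p\})=f(\emptyset)$.
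\end{proof}

\section{Intervals in a fibre}\label{sec:fibres}

\subsection{Sums and blow-ups}
The \emph{sum} $G+H$ is obtained by making the vertex sets disjoint and taking all vertices and edges of both hypergraphs; the poset $P$ is shared. Clearly $G,H\sqsubseteq G+H$. Moreover, $G+H\sqsubseteq K$ whenever $G\sqsubseteq K$ and $H\sqsubseteq K$.

For $n\geq k\geq1$, write $[n]=\{1,\dots,n\}$. The \emph{blow-up} $H^{k,n}$ has vertex set $Z_H\times[n]$ and edges
\[
 E^Y\deq(E\cap P)\cup\bigl((E\cap Z_H)\times Y\bigr),
\]
where $E$ is an edge of $H$ and $Y$ is a $k$-element subset of $[n]$. Each edge of $H^{k,n}$ contains at least $k$ vertices.

The next lemma adapts the Ne\v set\v ril--Perles proof of density for graphs, which uses a product with a graph of large chromatic number and large odd girth (see~\cite{HN04} and~\cite[Section~4]{FHLN17}). Here large edges play the part of large girth.

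\begin{lemma}\label{lem:two}
Let $G$, $H$, $K$ be hypergraphs.
\begin{enumerate}
\item If $H^{k,n}\preceq G$ and $n\geq k\,|P_G|^{|Z_H|}$, then $H\preceq G$.
\item If $H\preceq G+K$ and every edge of $K$ contains more than $|Z_H|$ vertices, then $H\preceq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g$ be a morphism from $H^{k,n}$ to $G$. Each $i\in[n]$ determines a map $z\mapsto g(z,i)$ from $Z_H$ to $P_G$. By the pigeonhole principle, some $k$-element set $Y$ of indices determines one and the same map. Extend this map to $h\colon P_H\to P_G$ by letting $h$ agree with $g$ on $P$. Then (M1) and (M2) hold, and $h[E]=g[E^Y]\notin T[G]$ for every edge $E$ of $H$.

(2) Let $g$ be a morphism from $H$ to $G+K$, and fix $u\in M$. Put $h(p)=u$ if $g(p)\in Z_K$, and $h(p)=g(p)$ otherwise. Then $h\colon P_H\to P_G$ satisfies (M1) and (M2). Let $E$ be an edge of $H$. The set $g[E]$ contains at most $|Z_H|$ vertices, so it includes no edge of $K$. As $g[E]\notin T[G+K]$, it follows that $g[E]\cap P_G\notin T[G]$. Since $h[E]\supseteq g[E]\cap P_G$, also $h[E]\notin T[G]$.
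\end{proof}

\begin{lemma}\label{lem:independent}
Suppose $H\not\preceq G$. There are hypergraphs $H_S$, indexed by the finite sets $S\subseteq\mathbb N$, with $H_\emptyset=H$ and such that
\begin{enumerate}
\item $H_S\sqsubseteq H_{S'}$ whenever $S\supseteq S'$;
\item $H_S\not\preceq G+\sum_{j\in J}H_{\{j\}}$ whenever $J$ is finite and $S\cap J=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $H_S$ has been defined for all $S\subseteq\{j:j<i\}$. Choose $k_i$ greater than the number of vertices of each of these hypergraphs, and put
\[
 G_i\deq G+\sum_{j<i}H_{\{j\}},\qquad n_i\deq k_i\,|P_{G_i}|^{k_i},\qquad
 H_{S\cup\{i\}}\deq(H_S)^{k_i,n_i}.
\]
Thus $H_S$ has vertex set $Z_H\times\prod_{i\in S}[n_i]$. Its edges are the sets
\[
 (E\cap P)\cup\Bigl((E\cap Z_H)\times\prod_{i\in S}Y_i\Bigr),
\]
where $E$ is an edge of $H$ and each $Y_i$ is a $k_i$-element subset of $[n_i]$. Forgetting the coordinates in $S\setminus S'$ maps edges onto edges, which proves (1).

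For (2), take a counterexample with $S\cup J$ as small as possible. This set is nonempty because $H\not\preceq G$; let $i$ be its largest element. If $i\in S$, then all members of $J$ are below $i$, so the sum has at most $|P_{G_i}|$ points. Also $H_{S\setminus\{i\}}$ has fewer than $k_i$ vertices. By Lemma~\ref{lem:two}(1), the pair $(S\setminus\{i\},J)$ is a smaller counterexample. If $i\in J$, then $H_S$ has fewer than $k_i$ vertices, whereas every edge of $H_{\{i\}}$ contains at least $k_i$. By Lemma~\ref{lem:two}(2), the pair $(S,J\setminus\{i\})$ is a smaller counterexample.
\end{proof}

\subsection{Embedding countable posets}
The coding of a poset by finite families of finite sets in the next proof is due to Fiala, Hubi\v cka and Long~\cite{FHL14}; see also~\cite[Section~2]{FHLN17}.

\begin{theorem}\label{thm:fractal}
If $x\subsetneq y$ belong to $\PP_{\alg T}$, then every countable poset embeds into $\{w\in\PP_{\alg T}:x\subsetneq w\subsetneq y\}$.
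\end{theorem}

\begin{proof}
Write $x=Q(\alg T[H])$ and $y=Q(\alg T[G])$. By Theorem~\ref{thm:duality} there is a morphism $g$ from $G$ to $H$, and $H\not\preceq G$. Replace each edge $E$ of $G$ by $g[E\cap P]\cup(E\cap Z_G)$. This gives an isomorphic copy of $\alg T[G]$, and allows us to assume $G\sqsubseteq H$. Take the hypergraphs $H_S$ of Lemma~\ref{lem:independent}.

Let $X=\{t_0,t_1,\dots\}$ be a countably infinite poset, listed without repetitions. Define
\[
 S_m\deq\{j\leq m:t_m\leq t_j\},\qquad
 I_m\deq\{i\leq m:t_i\leq t_m\},\qquad
 F_m\deq G+\sum_{i\in I_m}H_{S_i}.
\]
Then $m\in S_m\cap I_m$ and $G\sqsubseteq F_m\sqsubseteq H$. We claim that $F_m\preceq F_\ell$ if and only if $t_m\leq t_\ell$.

Suppose $t_m\leq t_\ell$ and $i\in I_m$, so that $t_i\leq t_\ell$. If $i\leq\ell$, then $H_{S_i}$ is a summand of $F_\ell$. If $i>\ell$, then $S_i\supseteq S_\ell$, and so $H_{S_i}\sqsubseteq H_{S_\ell}\sqsubseteq F_\ell$. Hence $F_m\sqsubseteq F_\ell$.

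Suppose $t_m\not\leq t_\ell$. Then $S_m\cap I_\ell=\emptyset$. Since $i\in S_i$ for all $i$, we have
\[
 H_{S_m}\sqsubseteq F_m\qquad\text{and}\qquad
 F_\ell\sqsubseteq G+\sum_{i\in I_\ell}H_{\{i\}}.
\]
So $F_m\preceq F_\ell$ would contradict Lemma~\ref{lem:independent}(2). This proves the claim.

It follows that $t_m\mapsto Q(\alg T[F_m])$ embeds the dual of $X$ into the closed interval of $\PP_{\alg T}$ between $x$ and $y$. To finish, choose $X$ so that it contains the dual of the given poset strictly between two further points.
\end{proof}

We also need to move down in a fibre without entering a given finitely generated quasivariety.

\begin{lemma}\label{lem:avoid}
Let $\alg A$ be an nsi algebra with base $\alg T$ and without loops. Let $\mathcal C$ be a finite set of finite algebras with $\alg A\notin Q(\mathcal C)$. Then there is an nsi algebra $\alg A'$ with base $\alg T$ such that $Q(\alg A')\subsetneq Q(\alg A)$ and $\alg A'\notin Q(\mathcal C)$.
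\end{lemma}

\begin{proof}
Let $\alg A=\alg T[H]$. Choose $k\geq1$ with $k>|M_{\alg B}|$ for all $\alg B\in\mathcal C$, and put
\[
 n\deq k\,|P_H|,\qquad K\deq L^{k,n},\qquad\alg A'\deq\alg T[H+K].
\]
By Corollary~\ref{cor:bottom} we have $L\not\preceq H$, so $K\not\preceq H$ by Lemma~\ref{lem:two}(1). Thus $H\preceq H+K$ and $H+K\not\preceq H$, that is, $Q(\alg A')\subsetneq Q(\alg A)$.

Suppose that $f\colon\alg A'\to\alg B$ is a homomorphism with $\alg B\in\mathcal C$ and $f(\{d\})\neq1$. By Lemma~\ref{lem:hom}(2), $f(\{z\})=\gamma_f^{-1}[\{z\}]$ for every vertex $z$. So $Y\deq Z_K\cap\supp f$ has at most $|M_{\alg B}|<k$ elements. The upset $U\deq P_H\cup Y$ contains $\supp f$, so $f$ factors through $r_U$ by Lemma~\ref{lem:hom}(1). Hence $\alg A'_U\in Q(\mathcal C)$ by Theorem~\ref{thm:KS}(2).

No edge of $K$ is included in $U$. Therefore $\alg A'_U=\alg T[H+K_0]$, where $K_0$ has vertex set $Y$ and no edges. Sending $Y$ into $M$ shows that $H+K_0\preceq H$. So $\alg A\in Q(\alg A'_U)\subseteq Q(\mathcal C)$, a contradiction.
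\end{proof}

\section{Intervals of subquasivarieties}\label{sec:intervals}

\subsection{Arbitrary intervals}
The following theorem is the general form of the dichotomy.

\begin{theorem}\label{thm:all}
For subquasivarieties $\K\subseteq\Lc$ of $\Ho$ the following are equivalent:
\begin{enumerate}
\item $[\K,\Lc]$ is universal.
\item $[\K,\Lc]$ is not strongly atomic.
\item $\Phi(\Lc)\setminus\Phi(\K)$ contains two distinct comparable members of one fibre.
\end{enumerate}
If they hold, then $[\K,\Lc]$ has a universal subinterval whose members all generate the same variety and are not varieties. This subinterval in turn has a subinterval isomorphic to $\pw(\mathbb N)$.
\end{theorem}

\begin{proof}
Put $X=\Phi(\Lc)\setminus\Phi(\K)$ and use~\eqref{eq:interval}. The covers of a downset $D$ in $\Oc(X)$ are obtained by adding to $D$ a minimal element of $X\setminus D$.

(1)$\Rightarrow$(2). Take $x_0\supsetneq x_1\supsetneq\cdots$ in $X$, and let $D$ consist of the members of $X$ containing no $x_i$. Then $D$ is a downset, and $X\setminus D$ is nonempty and has no minimal element. So $[D,X]$ has no atom.

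(2)$\Rightarrow$(3). If (3) fails, the size of the base strictly decreases along descending chains in $X\setminus\{Q(\alg 2)\}$. So for downsets $D\subsetneq D'$ the set $D'\setminus D$ has a minimal element, and this yields an atom of $[D,D']$.

(3)$\Rightarrow$(1). Let $x\subsetneq y$ be members of $X\cap\PP_{\alg T}$. Every member of $\PP$ between them lies in $X$, so Theorem~\ref{thm:fractal} applies.

For the remaining claims, use Theorem~\ref{thm:fractal} to pick $y'\in\PP_{\alg T}$ with $x\subsetneq y'\subsetneq y$. Every $w\in\PP_{\alg T}$ with $x\subsetneq w\subseteq y'$ belongs to $\Phi(\K\vee y')\setminus\Phi(\K\vee x)$. Hence $[\K\vee x,\K\vee y']$ is universal. All its members generate the variety $V(\K\cup\{\alg T\})$. This variety contains $y$, whereas $y\not\subseteq\K\vee y'$, so none of the members is a variety. Finally, write this interval as $\Oc(X')$ and take an infinite antichain $Y\subseteq X'$. The downsets between $\dw Y\setminus Y$ and $\dw Y$ form a copy of $\pw(Y)$.
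\end{proof}

As $\PP$ is countable, a universal interval has exactly $2^{\aleph_0}$ members.

\subsection{Intervals with a tame lower end}
Let $\W$ be the quasivariety generated by all the algebras $\alg T^\circ$. Parts (2) and (3) of the next lemma are, in substance, the analysis of admissibility in~\cite{CM10} expressed through antichains. We prove them in the form we need.

\begin{lemma}\label{lem:W}
Let $\alg T$ be finite, non-Boolean and subdirectly irreducible.
\begin{enumerate}
\item A finite algebra that maps onto $\alg T$ has an nsi subalgebra with base isomorphic to $\alg T$. For a quasivariety $\Qc$, we have $\alg T\in V(\Qc)$ if and only if $\alg T^\circ\in\Qc$.
\item An nsi algebra belongs to $\W$ if and only if it has a loop.
\item For every variety $\V\subseteq\Ho$, the least quasivariety generating $\V$ is $\V\cap\W$. In particular, $\Qc\cap\W=V(\Qc)\cap\W$ for every quasivariety $\Qc$.
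\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a finite $\alg B$ maps onto $\alg T$, then $\alg T\cong\alg B_U$ for an upset $U$, by Lemma~\ref{lem:hom}(1). This upset has a least point, which is not maximal. So $\alg B_{U\cup M_{\alg B}}$ is the required subalgebra. If $\alg T\in V(\Qc)$, we can take for $\alg B$ a finitely generated free algebra of $V(\Qc)$, which is finite and belongs to $\Qc$. Then $\alg T^\circ\in\Qc$ by Corollary~\ref{cor:bottom}. The converse holds because $\alg T$ is a quotient of $\alg T^\circ$.

(2) This follows from Corollary~\ref{cor:bottom}, Theorem~\ref{thm:KS}(2) and Lemma~\ref{lem:base}(2).

(3) We may assume that $\V$ is nontrivial. By (2) and Corollary~\ref{cor:bottom}, the quasivariety $\V\cap\W$ is generated by $\alg 2$ and the algebras $\alg T^\circ$ with $\alg T\in\V$. These generate the variety $\V$, since $\V$ is generated by its finite subdirectly irreducible members. By (1), they lie in every quasivariety generating $\V$.
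\end{proof}

\begin{defn}
A quasivariety $\K\subseteq\Ho$ is \emph{tame} if $\K\cap V(\alg T)$ is a finitely generated quasivariety for every finite subdirectly irreducible $\alg T\in\Ho$.
\end{defn}

\begin{lemma}\label{lem:tame}
Varieties, the quasivarieties $\V\cap\W$ with $\V$ a variety, and finitely generated quasivarieties are tame. So are finite joins of tame quasivarieties.
\end{lemma}

\begin{proof}
By J\'onsson's Lemma, the variety $\V\cap V(\alg T)$ has finitely many subdirectly irreducible members up to isomorphism, all of them finite. They generate it as a quasivariety. The generators of $\V\cap V(\alg T)\cap\W$ listed in the proof of Lemma~\ref{lem:W}(3) are then also finite in number. If $\mathcal C$ is a finite set of finite algebras, Theorem~\ref{thm:KS} shows that $Q(\mathcal C)\cap V(\alg T)$ is generated by those subalgebras of members of $\mathcal C$ which lie in $V(\alg T)$. The last claim follows by distributivity.
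\end{proof}

\begin{theorem}\label{thm:tame}
Let $\K\subseteq\Lc$ be subquasivarieties of $\Ho$, with $\K$ tame.
\begin{enumerate}
\item If every nsi algebra in $\Lc\setminus\K$ has a loop, then $\Qc\mapsto V(\Qc)$ is an isomorphism of $[\K,\Lc]$ onto the lattice of varieties between $V(\K)$ and $V(\Lc)$.
\item Otherwise $[\K,\Lc]$ is universal, and it contains $2^{\aleph_0}$ non-varieties that generate one and the same variety.
\end{enumerate}
In particular, if $\K\neq\Lc$ and $V(\K)=V(\Lc)$, then $[\K,\Lc]$ is universal.
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem:W}(2) we have $\Lc\subseteq\K\vee\W$. For $\Qc\in[\K,\Lc]$, distributivity and Lemma~\ref{lem:W}(3) give
\[
 \Qc=\K\vee(\Qc\cap\W)=\K\vee(V(\Qc)\cap\W).
\]
Conversely, let $\V$ be a variety between $V(\K)$ and $V(\Lc)$. Then $\V\cap\W\subseteq V(\Lc)\cap\W\subseteq\Lc$, so $\K\vee(\V\cap\W)$ lies in $[\K,\Lc]$, and it generates $\V$. The monotone maps $\Qc\mapsto V(\Qc)$ and $\V\mapsto\K\vee(\V\cap\W)$ are thus mutually inverse.

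(2) Let $\alg A\in\Lc\setminus\K$ be nsi and without loops, with base $\alg T$. Write $\K\cap V(\alg T)=Q(\mathcal C)$ for a finite set $\mathcal C$ of finite algebras, and take $\alg A'$ from Lemma~\ref{lem:avoid}. Since $\alg A'\in V(\alg T)\setminus Q(\mathcal C)$, we have $\alg A'\notin\K$. So $Q(\alg A')\subsetneq Q(\alg A)$ witness condition (3) of Theorem~\ref{thm:all}.
\end{proof}

\begin{cor}\label{cor:varieties}
Let $\mathcal U\subseteq\V$ be subvarieties of $\Ho$. If every finite subdirectly irreducible algebra in $\V\setminus\mathcal U$ has a loop, then every quasivariety in $[\mathcal U,\V]$ is a variety. Otherwise $[\mathcal U,\V]$ is universal. In particular, $[\Ho_n,\Ho_{n+1}]$ is universal for every $n\geq2$.
\end{cor}

\begin{proof}
If an nsi algebra lies in $\V\setminus\mathcal U$, then so does its base, and if the base has a loop, then so has the algebra, by Lemma~\ref{lem:base}(2). So in the first case Theorem~\ref{thm:tame}(1) applies. As $\Qc$ and $V(\Qc)$ both lie in the interval and generate the same variety, they are equal. In the second case Theorem~\ref{thm:tame}(2) applies. For the last claim use $\alg T^{(n)}$.
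\end{proof}

\begin{cor}\label{cor:degree}
For every quasivariety $\Lc\subseteq\Ho$, the subquasivarieties of $\Lc$ generating $V(\Lc)$ form an interval that is trivial if $\Lc\subseteq\W$ and universal otherwise. In particular, every subvariety of $\Ho$ is generated by exactly one or by exactly $2^{\aleph_0}$ quasivarieties.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:W}(3) the interval is $[V(\Lc)\cap\W,\Lc]$, and its lower end is tame.
\end{proof}

\begin{cor}\label{cor:finite}
For a finite $\alg B\in\Ho$, the lattice of subquasivarieties of $Q(\alg B)$ is finite if $\alg B\in\W$ and universal otherwise. It is finite whenever $|B|\leq8$, and universal for the nine-element algebra $\alg T^{(2)}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:tame} with $\K$ trivial, noting that $V(\alg B)$ has finitely many subvarieties. If $|B|\leq8$, every subdirectly irreducible member of $V(\alg B)$ has a loop by Lemma~\ref{lem:nine}, and so $\alg B\in\W$.
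\end{proof}

\subsection{Logical reading}\label{subsec:logic1}
The quasivariety $\V\cap\W$ corresponds to the logic of $\V$ with all its admissible rules added. So Corollary~\ref{cor:degree} says that a finitary extension of $\IPC$ is either structurally complete or has continuum many extensions with the same theorems. This resembles Blok's dichotomy~\cite{Blo78} for the degree of Kripke incompleteness of modal logics. By Corollary~\ref{cor:varieties}, between two comparable axiomatic extensions there are either no non-axiomatic extensions or continuum many. By Corollary~\ref{cor:finite}, the logic of a finite algebra has either finitely many or continuum many finitary extensions.

\subsection{Comparison with the earlier continua}\label{subsec:comparison}
Corollary~\ref{cor:varieties} and the last part of Theorem~\ref{thm:all} contain~\cite[Theorem~4.5]{KS}. The quasivarieties constructed there are told apart by which of certain subdirectly irreducible algebras $\alg E_{n,k}$ they contain. The only non-singleton elements of $\alg E_{n,k}$ are sets of maximal points, so every maximal point is a loop. By Lemma~\ref{lem:W}, such an algebra lies in a quasivariety as soon as it lies in the variety generated by it. That continuum therefore comes from a continuum of varieties, whereas ours can occur inside a variety with finitely many subvarieties.

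Universality does not follow from the presence of a copy of $\pw(\mathbb N)$, since $\pw(\mathbb N)$ is strongly atomic. For the same reason, the subinterval isomorphic to $\pw(\mathbb N)$ in Theorem~\ref{thm:all} shows that tameness cannot be omitted from Theorem~\ref{thm:tame}.

\section{Bases of quasi-identities}\label{sec:bases}

A set $\Sigma$ of quasi-identities is a \emph{basis} of $\K$ relative to a class $\V$ if $\K$ consists of the members of $\V$ satisfying $\Sigma$. It is \emph{independent} if no proper subset is such a basis. Every finite basis contains an independent one. The passage from covers to independent bases used below goes back to Gorbunov~\cite{Gor77}.

\begin{theorem}\label{thm:bases}
Let $\K\subseteq\Ho$ be a tame quasivariety that is not a variety. Let $\V\supseteq\K$ be any variety of the same signature relative to which $V(\K)$ is finitely based. Then $\K$ has no independent basis, and in particular no finite basis, relative to $\V$.
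\end{theorem}

\begin{proof}
We first show that $\K$ has no finite basis relative to any quasivariety $\Lc$ with $\K\subsetneq\Lc\subseteq V(\K)$. Suppose it has one, in $n$ variables. By local finiteness, $\Lc\setminus\K$ contains only finitely many $n$-generated algebras $\alg B_1,\dots,\alg B_m$ up to isomorphism. Every member of $[\K,\Lc]$ other than $\K$ contains one of them. Hence a minimal quasivariety $\K'$ among the $\K\vee Q(\alg B_i)$ covers $\K$. But $V(\K')=V(\K)$, so the two-element interval $[\K,\K']$ is universal by Theorem~\ref{thm:tame}, which is absurd.

Now let $\Sigma$ be an independent basis of $\K$ relative to $\V$. By compactness, some finite $\Sigma_0\subseteq\Sigma$ implies in $\V$ the identities of $V(\K)$. If $\Sigma=\Sigma_0$, the previous paragraph is contradicted by $\Lc=V(\K)$. Otherwise pick $\varphi\in\Sigma\setminus\Sigma_0$, and let $\Lc$ be defined in $\V$ by $\Sigma\setminus\{\varphi\}$. Then $\K\subsetneq\Lc\subseteq V(\K)$, and $\{\varphi\}$ is a basis of $\K$ relative to $\Lc$, again a contradiction.
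\end{proof}

\begin{cor}\label{cor:finite-basis}
For a finitely generated quasivariety $\K\subseteq\Ho$ the following are equivalent:
\begin{enumerate}
\item $\K$ has a finite basis.
\item $\K$ has an independent basis.
\item $\K$ is a variety.
\end{enumerate}
These conditions hold for $\K=Q(\alg B)$ whenever $|B|\leq12$, and fail for the thirteen-element algebra $(\alg T^{(2)})^\circ$.
\end{cor}

\begin{proof}
By Baker's theorem~\cite{Bak77}, a finitely generated congruence distributive variety of finite signature is finitely based. This gives (3)$\Rightarrow$(1). It also gives (2)$\Rightarrow$(3), by Theorem~\ref{thm:bases} with $\V$ the class of all algebras of the signature. The implication (1)$\Rightarrow$(2) is clear.

If $Q(\alg B)$ is not a variety, it omits a subdirectly irreducible $\alg T\in HS(\alg B)$, necessarily non-Boolean. By Lemma~\ref{lem:W}, $\alg T$ has no loop and some $\alg T[H]$ embeds into $\alg B$. Since $\alg T\notin Q(\alg B)$, the hypergraph $H$ has a vertex $z$. Then $T[H]$ contains $T$ and all sets $C\cup\{z\}$ with $C\subseteq M_{\alg T}$. Hence $|B|\geq9+4$ by Lemma~\ref{lem:nine}. Finally, $(\alg T^{(2)})^\circ$ has thirteen elements and lies in $\W$, while its quotient $\alg T^{(2)}$ does not lie in $\W$.
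\end{proof}

\begin{cor}\label{cor:admissible}
If a variety $\V\subseteq\Ho$ is not contained in $\W$, then $\V\cap\W$ has no independent basis relative to $\V$.
\end{cor}

\begin{proof}
The quasivariety $\V\cap\W$ is tame, generates $\V$ and differs from $\V$. Apply Theorem~\ref{thm:bases}.
\end{proof}

\subsection{Logical reading}\label{subsec:logic2}
By Corollary~\ref{cor:finite-basis}, the logic of a finite Hilbert algebra with zero can be axiomatised by finitely many rules only if it is an axiomatic extension of $\IPC$. By Corollary~\ref{cor:admissible}, the admissible rules of an axiomatic extension of $\IPC$ are either all derivable or have no independent basis over it. For $\IPC$ itself this strengthens the theorem of Cintula and Metcalfe~\cite{CM10} that there is no finite basis. It also sets the fragment apart from full intuitionistic logic, whose admissible rules have an independent basis by a theorem of Je\v r\'abek~\cite{Jer08}.

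\end{document}
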